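\documentclass[USenglish]{lipics-v2016}

\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{openproblem}{\bf Open problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\SETH}{\mathsf{SETH}}
\newcommand{\QBF}{\mathsf{QBF}}
\newcommand{\EnumP}{\mathrm{EnumP}}
\newcommand{\IncP}{\mathrm{IncP}}
\newcommand{\DelayP}{\mathrm{DelayP}}
\newcommand{\SDelayP}{\mathrm{SDelayP}}
\newcommand{\Test}{\mathsf{Test}}

\title{Hierarchies in Enumeration from $\Ptime\neq\NP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{F.1.3 Complexity Measures and Classes}
\keywords{enumeration, polynomial delay, incremental time, hierarchy theorems, universal search, relativization}

\begin{document}

\maketitle

\begin{abstract}
Capelli and Strozecki separated polynomial delay ($\DelayP$) from incremental polynomial time ($\IncP$) under the Exponential Time Hypothesis, which has since been refuted. They wondered whether $\Ptime\neq\NP$ could be used instead, and asked whether the exponent of the delay defines a strict hierarchy. We answer both questions after discarding a sparse decidable set of input lengths. On the remaining lengths, $\DelayP\neq\IncP$ if and only if $\Ptime\neq\NP$. Moreover, $\Ptime\neq\NP$ makes the hierarchies inside $\IncP$ and inside $\DelayP$ strict at every exponent, even when any polynomial precomputation is allowed. With no length discarded, the delay hierarchy is strict unless exhaustive search for circuit satisfiability can be improved by an exponential factor. Finally, we build an oracle relative to which $\Ptime\neq\NP$ and $\DelayP=\IncP$, so a relativizing proof of the equivalence has to discard some inputs.
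\end{abstract}

\section{Introduction}

An enumeration algorithm lists the solutions of an instance, each exactly once. Two guarantees on its speed have been standard since~\cite{JYP88}. With \emph{polynomial delay}, the wait for the next solution is polynomial in the size $n$ of the input. With \emph{incremental polynomial time}, the first $i$ solutions are obtained in time polynomial in $i$ and $n$. Much work on enumeration consists in moving a problem from the second class to the first, or in lowering the exponent of a delay. One would like to know that this cannot always be done.

When solutions can be checked in polynomial time, separating the two classes requires an assumption, since they coincide if $\Ptime=\NP$. Capelli and Strozecki~\cite{CS17} proved that the Exponential Time Hypothesis ($\ETH$) is enough. It implies that the classes $\IncP_a$, defined by a time $i^a n^{O(1)}$, form a strict hierarchy, whose first level is $\DelayP$. Two of the problems they left open have since been addressed. They showed that $\IncP_1$ and $\DelayP$ remain equal in polynomial space~\cite{CS23}. Kobayashi, Kurita and Wasa~\cite{KKW26} gave a conditional superpolynomial lower bound for the minimal transversals of a hypergraph, now matched by an algorithm of Elbassioni, Gajjala and Ray~\cite{EGR26}. Adapting that reduction, Mary~\cite{Mary26} showed that a natural problem separates $\DelayP$ from $\IncP$ under the Strong Exponential Time Hypothesis ($\SETH$).

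Two further questions of~\cite{CS17} concern the classes themselves. The first is whether a classical assumption such as $\Ptime\neq\NP$ can replace $\ETH$. The second is whether, under $\SETH$ or a stronger hypothesis, there is a strict hierarchy inside $\DelayP$. The second question does not reduce to the time hierarchy theorem, because an enumeration algorithm may start with a precomputation of any polynomial duration. Both questions have become more pressing, since the subexponential algorithms for $k$-SAT announced in 2026 refute $\ETH$ and $\SETH$ (see the accounts in~\cite{MIT26,KPSXZ26}; our proofs do not depend on them). The argument of~\cite{CS17} survives for circuit satisfiability, but it still assumes an exponential lower bound.

Our main result needs no quantitative assumption. We define a decidable set $S$ of input lengths, which misses only $O(N^{1/3})$ of the first $N$ integers. We write $\mathcal C[S]$ for the class $\mathcal C$ in which algorithms are only judged on inputs whose length is in $S$. We prove (Theorem~\ref{thm:main}) that
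\[
\Ptime\neq\NP \iff \DelayP[S]\neq\IncP[S],
\]
and that $\Ptime\neq\NP$ implies that the hierarchies inside $\IncP[S]$ and $\DelayP[S]$ are strict at every real exponent. It also implies that a polynomial delay cannot always be made polynomial in the size of a solution. All the lower bounds hold for the total time, with no restriction on space or on the order of the solutions.

The restriction to $S$ is a real limitation: we do \emph{not} separate the unrestricted classes from $\Ptime\neq\NP$ alone. We complement the main result in two ways. First, the unrestricted delay hierarchy is strict under a variant of $\SETH$ which is not known to be false (Theorem~\ref{thm:total}). Second, the main result relativizes, while there is an oracle relative to which $\Ptime\neq\NP$ and $\DelayP=\IncP$ (Theorem~\ref{thm:oracle}). As in~\cite{CS17}, the separating problems are artificial.

The proofs build on several earlier ideas. Adding easy solutions to buy time for a hard one is the device of~\cite{CS17}. We tune the number of easy solutions to the running time of Levin's optimal search algorithm~\cite{Levin73}, whatever that time is. A faster enumeration would then let the optimal algorithm beat itself. Optimal algorithms were used in this way by Barak~\cite{Barak02} for probabilistic time hierarchies, and Fortnow and Santhanam~\cite{FS04} reduced the advice to one bit by writing it into the input length. The oracle construction uses the diagonalization of~\cite{BGS75}, together with the method of~\cite{BI87,HH88}: a machine that cannot be made to break its promise must keep it under every extension of the oracle.

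Sec.~\ref{sec:classes} fixes the model and the classes. Sec.~\ref{sec:main} proves the hierarchies from $\Ptime\neq\NP$. Sec.~\ref{sec:total} treats the delay hierarchy on all input lengths, and Sec.~\ref{sec:oracle} constructs the oracle.

\section{Complexity Classes}\label{sec:classes}

We use random access machines in which an instruction costs the bit length of its operands, addresses included. We need one standard property of this model. A machine can be simulated one unit of time after another, and the $i$-th unit costs a time polynomial in $\log i$, in the length of the program and in the logarithm of the input length. In particular, a simulation can be clocked, suspended and resumed. Logarithms are in base $2$.

\subparagraph{The class EnumP.}
Let $A$ be a binary predicate on words over $\{0,1,\sharp\}$, and let $A(x)$ be the set of $y$ such that $A(x,y)$ holds. The problem of listing $A(x)$ on input $x$ is in $\EnumP$ if $A$ is decidable in polynomial time and the elements of $A(x)$ have length polynomial in $|x|$.

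For an input $x$, we write $n=|x|$ and $K=|A(x)|$, and $s$ is the largest length of a solution ($0$ if there is none). A machine solves the problem on $x$ if it outputs every element of $A(x)$ exactly once, outputs nothing else, and halts. We denote by $T(i)$ the time of its $i$-th output. Halting counts as output number $K+1$, so that $T(K+1)$ is the total time.

\subparagraph{Delay and incremental time.}
In each of the following classes, the first output may be preceded by any polynomial precomputation.

\begin{definition}
Let $S\subseteq\N$. Consider a problem of $\EnumP$ and a machine which solves it on all inputs whose length is in $S$, with $T(1)\leq n^{O(1)}$. The problem is in
\begin{itemize}
\item $\IncP_a[S]$, for $a\geq1$, if on these inputs $T(i)\leq i^a n^{O(1)}$ for all $i\leq K+1$;
\item $\DelayP_a[S]$, for $a>0$, if on these inputs $T(i+1)-T(i)=O(n^a)$ for all $1\leq i\leq K$;
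\item $\SDelayP[S]$ if on these inputs $T(i+1)-T(i)\leq (s+2)^{O(1)}$ for all $1\leq i\leq K$.
\end{itemize}
We let $\IncP[S]=\bigcup_a\IncP_a[S]$ and $\DelayP[S]=\bigcup_a\DelayP_a[S]$. We omit $S$ when $S=\N$.
\end{definition}

The class $\SDelayP$ is known as strong polynomial delay~\cite{CS21}. Nothing is required of the machine on the other lengths, so a lower bound for $\mathcal C[S]$ is also a lower bound for $\mathcal C$. We recall two facts from~\cite{CS17}, with their proofs, since we also use them relative to an oracle.

\begin{proposition}[\cite{CS17}]\label{prop:known}
For every $S$, $\IncP_1[S]=\DelayP[S]$. If $\Ptime=\NP$ then $\DelayP[S]=\EnumP$.
\end{proposition}
\begin{proof}
Polynomial delay clearly implies linear incremental time. Conversely, if $T(i)\leq i\,q(n)$, simulate the machine, put its outputs in a queue, and release one of them after every $q(n)$ units of time. The queue is never empty when a solution is due. If $\Ptime=\NP$, the lexicographically next solution can be computed in polynomial time by prefix search.
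\end{proof}

\subparagraph{Optimal search.}
We encode Boolean circuits so that a word $\phi$ of length $m\geq2$ has at most $m$ inputs, and so that fixing an input to a constant does not change the length. An assignment is a word of $\{0,1\}^m$, in which the bits of absent or fixed inputs are ignored. Malformed words count as unsatisfiable circuits.

Let $U$ be the following machine. On input $\phi$, in round $r=1,2,\dots$, it runs each of the first $r$ machines on $\phi$ for $2^r$ units of time. It stops as soon as one of them returns a satisfying assignment, which it checks. Let $t(m)$ be the largest running time of $U$ on a satisfiable circuit of length $m$, or $1$ if there is no such circuit.

\begin{proposition}[Levin~\cite{Levin73}]\label{prop:levin}
Suppose that a machine finds a satisfying assignment of every satisfiable circuit of length $m$ in time $\tau(m)$, where $1\leq\tau(m)\leq 2^{O(m)}$. Then $t(m)\leq\tau(m)\,m^{O(1)}$. In particular $t(m)\leq2^{O(m)}$. If $t$ is bounded by a polynomial, then $\Ptime=\NP$.
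\end{proposition}
\begin{proof}
The first $r$ rounds take time $2^r(r+m)^{O(1)}$. If the machine has number $e$, then $U$ stops at the latest in round $\max(e,\lceil\log\tau(m)\rceil)$. Exhaustive search gives the bound $2^{O(m)}$. If $t$ is polynomially bounded, running $U$ with a clock decides satisfiability in polynomial time.
\end{proof}

\section{Strict hierarchies from $\Ptime\neq\NP$}\label{sec:main}

We want a problem with just enough easy solutions to pay for a run of $U$. The right number depends on $t(m)$, which we do not know how to compute in polynomial time. We therefore let the length of the input propose a bound $2^\ell$ on $t(m)$, and we discard the lengths whose proposal is too small.

For integers $m\geq2$, $\ell\geq0$ and $L$ with $(m+\ell)^6\leq2^{L-1}$, let
\[
\langle m,\ell,L\rangle=2^{L-1}+\ell\cdot2^{\lfloor L/3\rfloor}+m .
\]
We call such an integer a \emph{code}. The condition gives $L\geq7$ and $m,\ell<2^{\lfloor L/3\rfloor}$. Hence a code has $L$ binary digits, from which $m$ and $\ell$ can be read. A code is \emph{bad} if $t(m)>2^\ell$.

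\begin{definition}
From now on, $S$ is the set of integers which are not bad codes.
\end{definition}

The set $S$ is decidable. There are at most $2^{(L-1)/3}$ codes with $L$ digits, so $S$ misses $O(N^{1/3})$ integers below $N$.

Fix rationals $k\geq1$ and $0<c_0<c$, and an integer $D\geq6$ to be chosen in Lemma~\ref{lem:upper}. A length $n$ is \emph{active} if it is a code $\langle m,\ell,L\rangle$ with $(m+\ell)^D\leq n$. In that case, let $M$ be the least positive integer such that
\[
M^k\,n^{c_0}\geq2^\ell .
\]
We define a problem $\Pi=\Pi_{k,c_0,c}$. An input whose length is not active has no solution. For an input of active length, let $\phi$ be the circuit written in its first $m$ symbols. The solutions are
\begin{itemize}
\item the \emph{easy} solutions $0\sharp j$, for the integers $1\leq j\leq M$ written in binary;
\item the \emph{hard} solutions $1\sharp\alpha\sharp\beta$, where $\alpha,\beta\in\{0,1\}^m$ and $\alpha$ satisfies $\phi$.
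\end{itemize}
Since $M\leq2^\ell$, solutions have length $O(m+\ell)$, and $\Pi\in\EnumP$. The definition of $\Pi$ does not mention $S$ or $t$.

\begin{lemma}\label{lem:upper}
If $D$ is large enough, one machine solves $\Pi$ on all lengths in $S$, with a polynomial precomputation and then a delay $O(i^{k-1}n^c)$ before its $i$-th output.
\end{lemma}
\begin{proof}
The precomputation stops if $n$ is not active. Otherwise it finds $m$, $\ell$, $M$ and $\phi$. The machine then outputs the easy solutions in order. Before the $i$-th one, it advances the run of $U$ on $\phi$ by $\lceil k\,i^{k-1}n^{c_0}\rceil$ units of time. It abandons this run when $U$ has stopped or has used $2^\ell$ units. As
\[
\sum_{i=1}^M k\,i^{k-1}n^{c_0}\geq M^kn^{c_0}\geq2^\ell ,
\]
one of these two events occurs before the last easy solution is output. Since $n\in S$, we have $t(m)\leq2^\ell$. So if $U$ has found nothing, then $\phi$ is unsatisfiable and the machine halts after the easy solutions.

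Otherwise $U$ has found a satisfying assignment $\alpha_0$. The machine outputs $1\sharp\alpha_0\sharp\beta$ for each $\beta\in\{0,1\}^m$. At each of these outputs it also evaluates $\phi$ on $\beta$, and stores $\beta$ if it is a satisfying assignment other than $\alpha_0$. It then knows all the remaining hard solutions and outputs them.

Simulating one unit of $U$, evaluating $\phi$, and each operation on counters, stored words and outputs cost $O((m+\ell+\log n)^d)$, for a constant $d$ independent of $D$. We choose $D>d/(c-c_0)$. As $m+\ell\leq n^{1/D}$, this cost is $O(n^{c-c_0})$, which gives the stated delay.
\end{proof}

We now turn to the lower bound. Say that a machine is \emph{too fast} for $\Pi$ on a set of lengths if it solves $\Pi$ on these lengths in total time
\begin{equation}\label{eq:fast}
T(K+1)\leq n^p+(K+1)^{k'}n^{c'}(s+2)^p
\end{equation}
for all large $n$, where $p\geq1$ and $k',c'\geq0$ are constants, and either $k'<k$, or $k'=k$ and $c'<c_0$. In the next lemma, the input is padded to a small power of $2^\ell$. This is short enough to make the precomputation negligible, and long enough to turn a gain in the exponent of $n$ into a gain in the exponent of $2^\ell$.

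\begin{lemma}\label{lem:test}
Suppose that a machine is too fast for $\Pi$ on $S$. Then there are constants $\gamma,\eta>0$ and a procedure $\Test(\phi,\ell)$, defined for circuits $\phi$ of length $m$ and integers $\ell\geq\gamma\log m$, such that
\begin{itemize}
\item $\Test(\phi,\ell)$ always runs in time $2^{(1-\eta)\ell}\ell^{O(1)}$;
\item if $2^\ell\geq t(m)$, it decides correctly whether $\phi$ is satisfiable.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a rational $\delta>0$ such that $\delta p\leq1/2$ and $\delta c_0\leq1/2$. If $k'<k$, we also require $k'/k+\delta c'<1$. Let $L=\lfloor\delta\ell\rfloor+1$. For $\gamma$ large enough, every $\ell\geq\gamma\log m$ satisfies $(m+\ell)^D\leq2^{\delta\ell-1}$. Then $n=\langle m,\ell,L\rangle$ is an active length, and
\[
2^{\delta\ell-1}\leq n\leq2^{\delta\ell+1}.
\]
By increasing $\gamma$, we may assume that $n$ is large enough for~\eqref{eq:fast}. Let $x$ be $\phi$ padded with zeros to length $n$.

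Suppose that $2^\ell\geq t(m)$, so that $n\in S$, and that $\phi$ is unsatisfiable. Then $K=M=O(2^{(1-\delta c_0)\ell/k})$ and $s=O(\ell)$. By~\eqref{eq:fast}, the machine halts on $x$ in time
\[
O\bigl(2^{\ell/2}+2^{\rho\ell}\ell^p\bigr),\qquad\text{where }\rho=(1-\delta c_0)\frac{k'}{k}+\delta c' .
\]
If $k'=k$, then $\rho=1-\delta(c_0-c')<1$. If $k'<k$, then $\rho\leq k'/k+\delta c'<1$. In both cases the time is at most $C\,2^{(1-\eta)\ell}$, for an integer $C$ and a rational $0<\eta\leq1/2$.

The procedure builds $x$ and runs the machine on it for $C\,2^{(1-\eta)\ell}$ units of time. It answers ``unsatisfiable'' exactly when the machine has halted without outputting a hard solution. We have just seen that this happens if $n\in S$ and $\phi$ is unsatisfiable. If $n\in S$ and $\phi$ is satisfiable, the machine cannot halt before outputting a hard solution. The clock enforces the time bound whether or not $n\in S$.
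\end{proof}

\begin{lemma}\label{lem:self}
If a machine is too fast for $\Pi$ on $S$, then $\Ptime=\NP$.
\end{lemma}
\begin{proof}
Consider the following search algorithm. Given $\phi$ of length $m$, it tries $\ell=\lceil\gamma\log m\rceil,\lceil\gamma\log m\rceil+1,\dots$ in turn. For each $\ell$, it fixes the inputs of $\phi$ one after the other. An input is set to $0$ if $\Test(\cdot,\ell)$ declares the resulting circuit satisfiable, and to $1$ otherwise. The algorithm then evaluates $\phi$ on the assignment obtained, and stops if $\phi$ is satisfied. It does not need to know $t(m)$.

All the tested circuits have length $m$. So if $\phi$ is satisfiable, the algorithm stops at the latest for
\[
\ell^*=\max\bigl(\lceil\gamma\log m\rceil,\lceil\log t(m)\rceil\bigr),
\]
which is $O(m)$ by Proposition~\ref{prop:levin}. Its running time is at most
\[
2^{(1-\eta)\ell^*}m^{O(1)}\leq t(m)^{1-\eta}m^{O(1)} .
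\]
Proposition~\ref{prop:levin}, applied to this algorithm, gives $t(m)\leq t(m)^{1-\eta}m^{O(1)}$. Therefore $t(m)^\eta\leq m^{O(1)}$, so $t$ is polynomially bounded and $\Ptime=\NP$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\Ptime\neq\NP$, then
\begin{enumerate}
\item $\IncP_a[S]\subsetneq\IncP_b[S]$ for all reals $1\leq a<b$;
\item $\DelayP_a[S]\subsetneq\DelayP_b[S]$ for all reals $0<a<b$;
\item $\SDelayP[S]\subsetneq\DelayP[S]$.
\end{enumerate}
Moreover, $\DelayP[S]\neq\IncP[S]$ if and only if $\Ptime\neq\NP$.
\end{theorem}
\begin{proof}
The inclusions follow from the definitions. By Lemma~\ref{lem:self}, no machine is too fast on $S$ for any of the problems $\Pi_{k,c_0,c}$.

For the first item, take a rational $k$ with $a<k\leq b$, and any $0<c_0<c$. Summing the delays in Lemma~\ref{lem:upper} shows that $\Pi\in\IncP_k[S]$. An $\IncP_a[S]$ algorithm would satisfy~\eqref{eq:fast} with $k'=a<k$.

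For the other two items, take $k=1$ and rationals $a<c_0<c\leq b$. Then $\Pi\in\DelayP_b[S]$ by Lemma~\ref{lem:upper}. A $\DelayP_a[S]$ algorithm would satisfy~\eqref{eq:fast} with $k'=1$ and $c'=a$. An $\SDelayP[S]$ algorithm would satisfy it with $k'=1$ and $c'=0$.

The equivalence follows from the first item and Proposition~\ref{prop:known}.
\end{proof}

The theorem can also be read as a hierarchy with one bit of advice. Give the predicate and the enumerator one bit per length, which tells whether the length is in $S$, and declare that inputs of the other lengths have no solution. The upper bounds then hold on all inputs.

The proof relativizes, with circuits that have oracle gates and a set $S$ that depends on the oracle.

\begin{openproblem}
Does the second item of Theorem~\ref{thm:main} hold without any assumption? Unlike the first, it is not known to fail when $\Ptime=\NP$.
\end{openproblem}

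\section{Strict hierarchy in polynomial delay on all lengths}\label{sec:total}

We had to discard lengths because the optimal search time is unknown. If exhaustive search is essentially optimal, we know that time, and nothing has to be discarded. We use the following hypothesis.

\begin{quote}
(H) There is no $\varepsilon>0$ such that the satisfiability of circuits of length $m$ with $v$ inputs can be decided in time $2^{(1-\varepsilon)v}m^{O(1)}$.
\end{quote}

It follows from the same statement for CNF formulas of unrestricted width. That statement is called Weak $\SETH$ in~\cite{KPSXZ26}, where it is listed among the hypotheses not ruled out by the new algorithms.

\begin{theorem}\label{thm:total}
If \textup{(H)} holds, then $\DelayP_a\subsetneq\DelayP_b$ for all reals $0<a<b$, and $\SDelayP\subsetneq\DelayP$.
\end{theorem}
\begin{proof}
Take $k=1$ and rationals $a<c_0<c\leq b$. Modify $\Pi$ by declaring that an input has no solution when its circuit has more than $\ell$ free inputs. This condition is checked during the precomputation.

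In the algorithm of Lemma~\ref{lem:upper}, replace $U$ by exhaustive search, where one unit is the evaluation of $\phi$ on one assignment of its free inputs. A unit costs $m^{O(1)}$, which is absorbed in the choice of $D$, and $2^\ell$ units always suffice. Hence the modified problem is in $\DelayP_b$.

A $\DelayP_a$ or $\SDelayP$ algorithm for it would satisfy~\eqref{eq:fast} on all lengths, with $k'=1$ and $c'<c_0$. The procedure $\Test(\phi,\ell)$ of Lemma~\ref{lem:test}, built from this algorithm, is then correct whenever $\ell\geq\gamma\log m$ and $\phi$ has at most $\ell$ inputs. For a circuit with $v$ inputs, take $\ell=\max(v,\lceil\gamma\log m\rceil)$. This decides satisfiability in time $2^{(1-\eta)v}m^{O(1)}$, contrary to (H).
\end{proof}

\begin{openproblem}
Find a natural family of problems in $\DelayP$ whose optimal delay exponents are unbounded under \textup{(H)}, with polynomial precomputation allowed.
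\end{openproblem}

\section{An oracle collapsing incremental time to polynomial delay}\label{sec:oracle}

In this section, both the predicate and the enumerator have access to an oracle. A query is written bit by bit on a separate tape and is answered in one step. The proof of Proposition~\ref{prop:known} applies to such machines. We show that no relativizing argument derives $\DelayP\neq\IncP$ from $\Ptime\neq\NP$, or even from a nearly exponential lower bound for $\NP$.

Hiding a string in the oracle is not enough. An input could reveal all but $w$ of its bits, and finding the rest would take time about $2^w$. This bound is tight and known in advance, so padding would separate the classes. Our oracle therefore also accelerates every such search. The acceleration keeps improving, but no enumeration algorithm can count on its rate.

\subparagraph{Blocks and queries.}
A \emph{block} is a triple $(n,z,\lambda)$. The integer $n\geq1$ is its \emph{level}, $z\in\{0,1\}^n\cup\{\bot\}$ is its \emph{secret}, and $\lambda:\N\to\{0,\dots,n\}$ is its \emph{law}. The block has \emph{slope} $g\geq1$ if
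\[
\lambda(j+1)\geq\min(n,\lambda(j)+g)\quad\text{for all } j .
\]
All our blocks have slope at least $1$. Their laws are thus nondecreasing and equal to $n$ from $j=n$ on.

Our oracles consist of the PSPACE-complete language $\QBF$ and of a sequence of blocks whose levels satisfy $n_{i+1}\geq2^{n_i}$. There are two kinds of queries to the blocks. Each has a level $n$ and a \emph{strength} $j$, and is padded to length at least $n+2^j$. If there is no block of level $n$, the answer is no. Otherwise:
\begin{itemize}
\item A \emph{law query} contains an integer $r\geq0$. The answer is yes if $\lambda(j)\geq r$.
\item A \emph{test query} contains a quantified Boolean formula with $n$ free variables, which defines a set $Z\subseteq\{0,1\}^n$. The query \emph{covers} the elements of $Z$ if $|Z|\leq2^{\lambda(j)}$, and covers nothing otherwise. The answer is yes if it covers $z$.
\end{itemize}
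We use three observations. A singleton is covered at strength $0$. After a test query is answered yes, $z$ can be found by prefix search with $n$ more queries of the same strength. Finally, if a computation does not cover $u$ when the secret of a block is $\bot$, it is unchanged when that secret is replaced by $u$.

\subparagraph{The construction.}
A \emph{condition} is a triple $(\mathcal B,N,g)$, where $\mathcal B$ is a finite sequence of blocks with levels at most $N$, spaced as above. An oracle \emph{respects} it if its blocks of level at most $N$ are exactly those of $\mathcal B$, and all its other blocks have slope $g$. We start from $(\emptyset,0,1)$. Each stage produces a new condition, and every oracle respecting it also respects the previous one. There are two kinds of stages, which we interleave.

There is a stage of the first kind for each tuple $(V,v,E,b)$, where $V$ and $E$ are oracle machines and $v,b$ are positive integers. For an input $x$, write $X=|x|+2$. The solutions of $x$ are the words $y$ of length at most $X^v$ such that $V$ accepts $(x,y)$ within $X^v$ steps. We say that $E$ \emph{succeeds} on $x$ if it lists these solutions with $T(i)\leq(iX)^b$ for all $i\leq K+1$.
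\begin{itemize}
\item Suppose that $E$ does not succeed on some input, relative to some oracle respecting the current condition. This failure depends on finitely many queries. We increase $N$ beyond their lengths, and we let $\mathcal B$ be the blocks of that oracle up to level $N$. The failure is now permanent.
\item Otherwise, $E$ succeeds on all inputs relative to all oracles respecting the current condition. We keep $\mathcal B$ and $N$, and we replace $g$ by $b(g+1)$.
\end{itemize}

The stages of the second kind concern the language
\[
\mathcal L=\{1^n : \text{there is a block of level $n$ whose secret is not $\bot$}\},
\]
which is in $\NP$ relative to the oracle. There are infinitely many stages for each oracle machine $F$ and each rational $0<\varepsilon<1$. At such a stage, choose a level $n>N$ which is properly spaced from the levels of $\mathcal B$, and so large that $\theta=\lfloor2^{n^{1-\varepsilon}}\rfloor$ satisfies $\theta^{g+1}<2^n$. Add the block $(n,\bot,\lambda)$ with $\lambda(j)=\min(n,gj)$, and run $F$ on $1^n$ for $\theta$ steps. Its queries have strength at most $\log\theta$, so they cover at most $\theta\cdot\theta^g<2^n$ words of length $n$. If $F$ rejects, replace the secret $\bot$ by a word which is not covered. Then set $N=\max(n,\theta)$. In all cases, $F$ does not decide $\mathcal L$ on $1^n$ within $\theta$ steps.

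Let $O$ be the oracle formed by all the blocks chosen. It respects all the conditions of the construction.

\begin{lemma}\label{lem:collapse}
Relative to $O$, $\IncP=\IncP_1$.
\end{lemma}
\begin{proof}
A problem in $\IncP$ relative to $O$ is given by a tuple $(V,v,E,b)$ such that $E$ succeeds on all inputs. Let $(\mathcal B,N,g)$ be the condition at the beginning of the stage of this tuple. The second alternative was taken at that stage. Hence $E$ succeeds relative to every oracle respecting $(\mathcal B,N,g)$, and the blocks of $O$ above level $N$ have slope $g'=b(g+1)$. We describe an algorithm with linear incremental time, in which $\mathcal B$ is hard-wired.

\emph{Precomputation.} On input $x$, let $P=X^v$ and $J=\lfloor\log P\rfloor$. The queries of $V$ have level at most $P$ and strength at most $J$. Using law queries, we find the levels at most $P$ which carry a block. If none of them exceeds $N$, the solutions can be recognized in polynomial space without the oracle, and we list them with polynomial delay using $\QBF$. Otherwise, let $(n,z,\lambda)$ be the highest of these blocks. Every lower level $n'$ satisfies $2^{n'}\leq P$, so we can read the lower blocks completely in polynomial time. We also read $\lambda(0),\dots,\lambda(J)$.

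\emph{Comparison oracles.} Define a law $\lambda^*$ by
\[
\lambda^*(j)=\lambda(j)\ \text{ for } j\leq J,\qquad
\lambda^*(j)=\min\bigl(n,\lambda(J)+g(j-J)\bigr)\ \text{ for } j>J .
\]
For $u\in\{0,1\}^n\cup\{\bot\}$, let $O_u$ be the oracle formed by the lower blocks of $O$ and the block $(n,u,\lambda^*)$. It respects $(\mathcal B,N,g)$. Let $A_u$ be the set of solutions of $x$ relative to $O_u$. The machine $V$ cannot distinguish $O$ from $O_z$, so our task is to list $A_z$. From the precomputed data, the relation $y\in A_u$ is decidable in polynomial space without the oracle.

Let $K_0=|A_\bot|$, and let
\[
Z=\{u\in\{0,1\}^n : A_u\neq A_\bot\}.
\]
Membership in $Z$ is also decidable in polynomial space, so we can construct in polynomial time a quantified Boolean formula which defines $Z$~\cite{SM73}.

\emph{The set $Z$ is small.} Relative to $O_\bot$, the machine $E$ lists $A_\bot$ and halts within $\theta=((K_0+1)X)^b$ steps. This run covers every $u\in Z$. Indeed, it would otherwise be the same relative to $O_u$, where $E$ has to list a different set. Each of its queries has strength $j\leq\log\theta$, and so covers at most $2^{\lambda^*(j)}\leq2^{\lambda(J)}\theta^g$ words. Let $r=\lceil\log((K_0+1)X)\rceil$. We get
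\[
|Z|\leq2^{\lambda(J)}\theta^{g+1}\leq2^{\lambda(J)+g'r}.
\]
Also $|Z|\leq2^n$. Since the true law $\lambda$ has slope $g'$, it follows that $|Z|\leq2^{\lambda(J+r)}$. Thus, relative to $O$, one test query of strength $J+r$ covers $Z$. Writing this query takes time $(K_0+1)X^{O(1)}$.

\emph{Enumeration.} Using $\QBF$, we go through $A_\bot$ in lexicographic order, in polynomial time per element. For each element $y$, we run $V$ on $(x,y)$ with the true oracle $O$. If no test query of level $n$ is answered yes, the run is the same as with $O_\bot$. Then $y\in A_z$, and we output it. If such a query is answered yes, we compute $z$ in polynomial time and leave this loop without outputting $y$.

If the loop goes to its end, we have output $K_0$ solutions. We can then afford the test query for $Z$ at strength $J+r$. If the answer is no, then $z\notin Z$, so $A_z=A_\bot$ and we halt. If it is yes, we compute $z$ in time $(K_0+1)X^{O(1)}$.

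Once $z$ is known, it remains to list the elements of $A_z$ that have not been output. Those already output form an initial segment of $A_\bot$, specified by its last element. The remaining ones can therefore be recognized in polynomial space, and we list them with polynomial delay using $\QBF$. In every case $T(i)\leq i\,X^{O(1)}$ for all $i\leq K+1$.
\end{proof}

\begin{theorem}\label{thm:oracle}
There is an oracle relative to which $\DelayP=\IncP$, although some language in $\NP$ cannot be decided in time $O(2^{n^{1-\varepsilon}})$ for any $\varepsilon>0$. In particular, $\Ptime\neq\NP$ relative to this oracle.
\end{theorem}
\begin{proof}
The equality follows from Lemma~\ref{lem:collapse} and Proposition~\ref{prop:known}. A machine running in time $O(2^{n^{1-\varepsilon}})$ runs in time $2^{n^{1-\varepsilon'}}$ on all large inputs, for any rational $0<\varepsilon'<\min(1,\varepsilon)$. The stages of the second kind show that it errs on $\mathcal L$ for infinitely many lengths.
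\end{proof}

Relative to $O$, the classes $\DelayP[S]$ and $\IncP[S]$ are different by Theorem~\ref{thm:main}, while $\DelayP$ and $\IncP$ are equal. The sparse set of discarded lengths is therefore not an artifact of our proof.

\begin{openproblem}
Does $\Ptime\neq\NP$ imply $\DelayP\neq\IncP$ on all lengths, by a nonrelativizing argument?
\end{openproblem}

\end{document}
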